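\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fl}{\mathfrak l}
\newcommand{\n}{\mathfrak n}
\newcommand{\bn}{\overline{\mathfrak n}}
\newcommand{\bN}{\overline N}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}
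\DeclareMathOperator{\PS}{PS}
\DeclareMathOperator{\pl}{pl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}

\title[Invariant Ruelle densities in all bands]{High frequency limits for
invariant Ruelle densities in all bands and in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the invariant Ruelle densities of the Weyl chamber flow on a
compact irreducible locally symmetric space of rank $r$ equidistribute in every
vertical strip, along a density one set of the resonances with regular
imaginary part. In rank one this extends a theorem of Guillarmou, Hilgert and
Weich from the first band to all bands. Our estimates hold in spectral windows
of unit size. They give the rate $(\log|\la|)^{-r/2}$ in the mean and a power
saving for the number of exceptional resonances. The proof rests on an exact
band structure in arbitrary rank and on a pairing formula at the Planck scale.
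\end{abstract}

\maketitle

\section{Introduction}

A Ruelle resonance $\la$ of an Anosov flow comes with a spectral projector
$\Pi_\la$ of finite rank, and hence with a flow invariant distribution
$\T_\la(f)=\Tr^\flat(f\Pi_\la)/\operatorname{rank}\Pi_\la$, its
\emph{invariant Ruelle density}. For the geodesic flow of a compact locally
symmetric space of rank one, Guillarmou, Hilgert and Weich \cite{GHW} showed
that $\T_\la$ tends to the Liouville measure along a density one subsequence of
the resonances on the line $\Re\la=-\rho$. This line is the first of infinitely
many, and these flows are the rank one case of Weyl chamber flows. Here we
treat all bands and all ranks, with quantitative bounds.

\textbf{High-frequency limits.}
Let $G=KAN$ be a connected linear semisimple Lie group without compact factors,
$M=Z_K(A)$, and $\Gamma\subset G$ an irreducible, torsion-free, co-compact
lattice. Put $r=\dim A$ and $d=\dim G/K$. The group $A$ acts on
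$\M=\Gamma\backslash G/M$ and preserves the Haar probability measure $\mu$. For
$r=1$ this is the geodesic flow with its normalized Liouville measure, and all
the spaces of \cite{GHW} arise in this way.

For $\la\in\fa^*_{\mathbb C}$ let $\Res(\la)$ be the space of distributions on
$\M$ which have wavefront set in $E_u^*$ and are killed by a power of
$H+\la(H)$ for each $H\in\fa$. Define $\Res^*(\la)$ in the same way with
$E_s^*$ and $H-\la(H)$. Following \cite{BGHW}, $\la$ is a \emph{resonance} if
$m(\la):=\dim\Res(\la)\ne0$. With $\Sigma^+$ the positive restricted roots and
$m_\alpha$ their multiplicities, set
\[
 \kappa(\nu)=\min_{\alpha\in\Sigma^+}|\langle\nu,\alpha\rangle|,\qquad
 b(\nu)=\prod_{\alpha\in\Sigma^+}(1+|\langle\nu,\alpha\rangle|)^{m_\alpha},
 \qquad \nu\in\fa^*.
\]
We call $\nu$ \emph{regular} if $\kappa(\nu)>0$, and $\la$ regular if $\Im\la$
is. In rank one this just means that $\la$ is not real. For a regular
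resonance, $\Res(\la)$ and $\Res^*(\la)$ are finite dimensional and in duality
under $\int uu^*d\mu$ (Theorem~\ref{thm:bands}). With dual bases $u_l,u_l^*$ we
define
\[
 \T_\la(f)=\frac1{m(\la)}\sum_{l=1}^{m(\la)}\int_\M f\,u_lu_l^*\,d\mu .
\]
For $r=1$ one has $\Pi_\la=\sum u_l\otimes u_l^*$, so this is the density
introduced above. Resonances are always counted with the multiplicity
$m(\la)$, and $\|\cdot\|_{-s}$ is the norm of $H^{-s}(\M)$.

\begin{thm}\label{thm:main}
Fix $L\ge|\rho|$ and consider the regular resonances with $|\Re\la|\le L$. The
number of those with $|\Im\la|\le R$ is $\asymp R^d$ as $R\to\infty$, and there
are $s,c,C>0$ such that the following holds.
\begin{itemize}
\item For $R\geq1$ and $0<\eta\le1$, at most $CR^{d-c\eta^2}$ of them satisfy
$|\Im\la|\le R$ and $\|\T_\la-\mu\|_{-s}>\eta$.
\item For any function $\omega(t)\to\infty$, the inequality
$\|\T_\la-\mu\|_{-s}\le\omega(|\la|)(\log|\la|)^{-r/2}$ holds on a subset of
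density one. In particular $\T_\la\to\mu$ along a subset of density one.
\end{itemize}
If $r=1$ and $\alpha_0$ is the simple root, the same is true on each line
$\Re\la=-\rho-k\alpha_0$, $k=0,1,2,\dots$, taken separately.
\end{thm}

The theorem of \cite{GHW} is the qualitative statement for $r=1$, $k=0$. We
deduce Theorem~\ref{thm:main} from local estimates which are uniform up to a
bounded distance from the walls of the Weyl chambers.

\begin{thm}\label{thm:windows}
Fix $L$, and let $\mathcal S(\nu)$ be the set of regular resonances with
$|\Re\la|\le L$ and $|\Im\la-\nu|\le1$. There are $s,c,C,\kappa_0>0$ such that
$\sum_{\la\in\mathcal S(\nu)}m(\la)\le Cb(\nu)$ for all $\nu\in\fa^*$ and,
whenever $\kappa(\nu)\ge\kappa_0$,
\begin{align}
 \sum_{\la\in\mathcal S(\nu)}m(\la)\,\|\T_\la-\mu\|_{-s}^2
 &\le C\,b(\nu)\,(\log\kappa(\nu))^{-r},\label{eq:var}\\
 \sum_{\la\in\mathcal S(\nu)}m(\la)
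 \exp\big(c\log\kappa(\nu)\,\|\T_\la-\mu\|_{-s}^2\big)&\le C\,b(\nu).
 \label{eq:exp}
\end{align}
\end{thm}

The proof has two ingredients that may be useful elsewhere.

\textbf{The quantum-classical correspondence in all bands
(Theorem~\ref{thm:bands}).}
Regular resonances have no Jordan blocks, their real parts lie in
$-\rho-\mathbb N_0\Sigma^+$, and their multiplicities are explicit in terms of
principal series. In rank one the band structure is due to Dyatlov, Faure and
Guillarmou \cite{DFG} and to K\"uster and Weich \cite{KW}, and we use their
idea of descending to the first band by unstable derivatives. In higher rank,
Hilgert, Weich and Wolf \cite{HWW} described the first band and left the higher
bands open.

\textbf{A rescaled pairing formula (Theorem~\ref{thm:pairing}).}
The argument of \cite{GHW} identifies $\T_\la$ with a mean of Patterson--Sullivan
distributions, compares these with Wigner distributions \cite{AZ,HHS}, and then
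quotes quantum ergodicity for the Laplacian. The higher bands involve
non-spherical representations, and we argue directly on $\Gamma\backslash G$.
We translate resonant and co-resonant states by
$|\langle\nu,\alpha\rangle|^{-1/2}$ in each root direction and compute their
pairing asymptotically. The Taylor coefficients of this one formula give all
bands at once. The rescaling is an In\"on\"u--Wigner contraction. It is inspired
by the microlocalized vectors of Nelson and Venkatesh \cite{NV} and by the
description of bands through Taylor expansion in Faure and Tsujii \cite{FT}.

\textbf{Related results.}
For Laplace eigenfunctions in negative curvature, the logarithmic variance
bound is due to Zelditch \cite{Ze} (see also \cite{Sch}), and the power saving
to Anantharaman and Rivi\`ere \cite{AR}. From them we take the use of averages
over logarithmic times, Jensen's inequality and large deviations. On the first
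line in rank one, our rates are essentially what these papers give when
combined with \cite{GHW}. What is new concerns the other bands and higher rank.
Quantum ergodicity in windows was proved for products of hyperbolic planes by
Kelmer \cite{Ke}, and Lutsko \cite{Lu} has announced work in progress on a
fixed-window theorem for joint eigenfunctions. The Benjamini--Schramm limit
treated in \cite{BMMP} is a different regime.

We close with the limits of the result. For $r\ge2$, resonances with $\Im\la$
on a wall are neither treated nor counted. We also do not remove the
exceptional set in general. For surfaces this would amount to quantum unique
ergodicity averaged over each eigenspace, which is open; see
Remark~\ref{rem:surfaces} for the arithmetic case.

\section{Ruelle resonances on locally symmetric spaces}

We work on $\X=\Gamma\backslash G$ and regard functions on $\M$ as
$M$-invariant functions on $\X$. The group acts by $R(g)u(x)=u(xg)$, and $\g$
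acts by the derivative of $R$. Write $\g=\n\oplus\fl\oplus\bn$ with
$\fl=\fm\oplus\fa$, and let $\mathcal K$ be the Killing form. Elements of
$\fa^*_{\mathbb C}$ are extended by zero on $\fm\oplus\n\oplus\bn$. Lifted to
$\X$, the bundles $E_u^*$ and $E_s^*$ are the annihilators of $\fl\oplus\bn$
and $\fl\oplus\n$. We fix $H_0$ in the open positive chamber. A subscript
$\beta$ on an enveloping algebra $\U(\cdot)$ or a symmetric algebra $S(\cdot)$
denotes the $\fa$-weight space.

A vector has \emph{exponent} $\la$ if it is killed by a power of each
$H+\la(H)$. The root space $\g_\alpha$ shifts exponents by $-\alpha$. Let
$\cR(\la)$ be the space of $M$-finite $u\in\mathcal D'(\X)$ of exponent $\la$
that are killed by a power of $\bn$. Let $\cR'(\la)$ be the space of $M$-finite
$w\in\mathcal D'(\X)$ of exponent $-\bar\la$ that are killed by a power of
$\n$.

\begin{lem}\label{lem:alg}
Elements of $\cR(\la)$ and $\cR'(\la)$ have wavefront set in $E_u^*$ and
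$E_s^*$ respectively. Moreover $\Res(\la)=\cR(\la)^M$, and $\Res^*(\la)$ is the
complex conjugate of $\cR'(\la)^M$.
\end{lem}

\begin{proof}
Each $u\in\cR(\la)$ is killed by a nonzero polynomial in any given element of
$\fm$, $\fa$ or $\bn$. Microlocal ellipticity gives the wavefront bound, and so
$\cR(\la)^M\subset\Res(\la)$. Conversely let $u\in\Res(\la)$. The map
$\U(\bn)_{-\beta}\ni D\mapsto Du$ is a distributional section of a Hermitian
homogeneous bundle over $\M$, with exponent $\la+\beta$ and wavefront set in
$E_u^*$. If it is nonzero, then $\la+\beta$ is a resonance on that bundle. As
the action on the bundle is unitary, this forces $\Re(\la+\beta)(H_0)\le0$
(\cite{BGHW}, see also \cite[\S2.1]{HWW}). Only finitely many $\beta$ qualify,
so $u\in\cR(\la)$. The co-resonant case is symmetric.
\end{proof}

For $u\in\cR(\la)$, $w\in\cR'(\la')$ and $f\in C^\infty(\X)$ put
$B_f(u,w)=\int_\X fu\bar w\,d\mu$. Small translates of $E_u^*$ and $E_s^*$
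still meet only in $0$. By the rules for products and push-forwards
\cite[\S8.2]{Ho}, the function $B_f(R(g_1)u,R(g_2)w)$ is therefore smooth for
$g_1,g_2$ in a fixed neighbourhood of $e$. Derivatives and integrals in
$g_1,g_2$ may be taken inside $B_f$. Invariance of $\mu$ gives
\begin{equation}\label{eq:inv}
 B_f(R(g)u,R(g)w)=B_{R(g^{-1})f}(u,w).
\end{equation}

\section{Quantum-classical correspondence}

\subsection{Principal series}
Fix a decomposition $L^2(\X)=\bigoplus_j\cH_j$ into irreducible
representations. Each class occurs finitely often. The orthogonal projections
extend to $\mathcal D'(\X)$, with ranges $\cH_j^{-\infty}$. They commute with
$G$, and a distribution is determined by its projections. Set
$\cR_j(\la)=\cR(\la)\cap\cH_j^{-\infty}$, and likewise $\cR'_j(\la)$. Smoothing
$u$ and $w$ by an approximate identity on $G$ shows that
\begin{equation}\label{eq:orth}
 B_1(u,w)=0\qquad\text{for } u\in\cR_i(\la),\ w\in\cR_j'(\la),\ i\ne j .
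\end{equation}

For $\sigma\in\widehat M$ and $\nu\in\fa^*$, let $I(\sigma,\nu)$ and
$I'(\sigma,\nu)$ be the unitary representations, by left translation, on
functions $G\to V_\sigma$ with
\[
 \phi(gma\bar n)=a^{\rho+i\nu}\sigma(m)^{-1}\phi(g),\qquad
 \phi'(gman)=a^{-\rho+i\nu}\sigma(m)^{-1}\phi'(g).
\]
Their norms are those of $L^2(N)$ and $L^2(\bN)$, for Lebesgue measure in
exponential coordinates. We use the following results of Bruhat, Harish-Chandra
and Knapp--Stein, valid for regular $\nu$; see \cite[Ch.~VII, X, XIV]{Kn} and
\cite[\S10.5]{Wa}.
\begin{itemize}
\item[(P1)] $I(\sigma,\nu)$ is irreducible, and its class determines
$(\sigma,\nu)$ up to the Weyl group $\mathcal W$.
\item[(P2)] The meromorphic continuation of $J\phi(g)=\int_N\phi(gn)\,dn$ is
regular at $\nu$ and intertwines $I(\sigma,\nu)$ with $I'(\sigma,\nu)$. One has
$J^*J=\pl_\sigma(\nu)^{-1}\Id$, where $\pl_\sigma(\nu)>0$ is the Plancherel
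density. It is a product of rank one densities, one for each indivisible root
$\alpha\in\Sigma^+$, which grow like
$|\langle\nu,\alpha\rangle|^{m_\alpha+m_{2\alpha}}$. Thus for fixed $\sigma$ we
have $\pl_\sigma(\nu)\asymp b(\nu)$ once $\kappa(\nu)$ is large.
\end{itemize}
Let $m_\Gamma(\sigma,\nu)$ be the multiplicity of $I(\sigma,\nu)$ in $L^2(\X)$.
The next lemma adapts the usual reduction to real infinitesimal character
\cite[Ch.~XVI]{Kn}.

\begin{lem}\label{lem:char}
Consider a module with compatible actions of $\g$ and $M$, on which the centre
of $\U(\g)$ acts by the infinitesimal character of some $\cH_j$. Let $u\ne0$ be
an $M$-finite vector with $\bn u=0$ and regular exponent $\la$. Then
$\Re\la=-\rho$, and $(H+\la(H))u=0$ for all $H\in\fa$.
\end{lem}

\begin{proof}
Let $\mathfrak t\subset\fm$ be a Cartan subalgebra and $\mathcal W_{\mathbb C}$
the Weyl group of $(\mathfrak t\oplus\fa)_{\mathbb C}$. Real and imaginary
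parts refer to the real form $i\mathfrak t\oplus\fa$. We may assume that $u$
has an infinitesimal character $\Lambda_\fm$ under $\fm$; it is real because
$M$ is compact. Since $\bn u=0$, a central element whose Harish-Chandra
polynomial is $p$ acts on $\U(\fa)u$ by evaluating $p$ at $\Lambda_\fm$ and at
the commuting operators $H-\rho(H)$, $H\in\fa$. So the infinitesimal character
is $\Lambda=(\Lambda_\fm,-\la-\rho)$.

As $\la$ is regular, the roots orthogonal to $\Im\Lambda=-\Im\la$ are those of
$\fm$. By Chevalley's lemma their reflections generate the stabilizer of
$\Im\Lambda$, which therefore fixes $\fa$ pointwise. By unitarity some element
of $\mathcal W_{\mathbb C}$ maps $\Lambda$ to $(\Lambda_\fm,\bar\la+\rho)$.
This element fixes $\Im\Lambda$, hence $-\la-\rho=\bar\la+\rho$.

Now fix $H\in\fa$. Take a polynomial which agrees to high order with
$\xi\mapsto(\xi-\Lambda)(H)$ at $\Lambda$, and vanishes to high order at the
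other points of $\mathcal W_{\mathbb C}\Lambda$. Let $p$ be the sum of its
translates under $\mathcal W_{\mathbb C}$. The stabilizer of $\Lambda$ fixes
$H$, so at $\Lambda$ the invariant $p$ agrees to high order with a positive
multiple of $(\xi-\Lambda)(H)$. The corresponding central element thus acts on
$u$ as a positive multiple of $H+\la(H)$. It also acts by $p(\Lambda)=0$.
\end{proof}

The same statement holds for $\n$-invariant vectors of exponent $-\bar\la$.

\begin{lem}\label{lem:first}
Let $\nu$ be regular and $\la_0=-\rho+i\nu$. The spaces $\cR_j(\la_0)^{\bn}$
and $\cR'_j(\la_0)^{\n}$ vanish unless $\cH_j\simeq I(\sigma,\nu)$ for some
$\sigma$. In that case they are the images of injective $M$-maps $v\mapsto u_v$
and $v\mapsto w_v$ on $V_\sigma$, for which
\[
 \Psi\phi=\int_NR(n)u_{\phi(n)}\,dn,\qquad
 \Psi'\phi'=\int_{\bN}R(\bar n)w_{\phi'(\bar n)}\,d\bar n
\]
define unitary equivalences from $I(\sigma,\nu)$ and $I'(\sigma,\nu)$ onto
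$\cH_j$. Moreover $B_1(u_v,w_{v'})=\gamma\langle v,v'\rangle$, where
$|\gamma|^2=\pl_\sigma(\nu)$.
\end{lem}

\begin{proof}
Let $v\mapsto u_v$ be a nonzero $M$-map $V_\sigma\to\cR_j(\la_0)^{\bn}$. By
Lemma~\ref{lem:char}, $R(a)u_v=a^{\rho-i\nu}u_v$. For smooth $\phi$, the
function $g\mapsto R(g)u_{\phi(g)}$ is therefore a density on the compact
manifold $G/MA\bN$, and its integral $\Psi\phi$ depends equivariantly on
$\phi$. Letting $\phi$ tend to $\delta_e\otimes v$ shows that $\Psi\ne0$. By
(P1) and Schur's lemma, $\Psi$ is a multiple of a unitary equivalence.
Conversely, a unitary equivalence extends to distribution vectors, and the
image of $\delta_e\otimes v$ is such a $u_v$. By (P1), $\sigma$ is unique. The
same applies to $w_v$, since $I'\simeq I$.

By Schur's lemma for $M$ we have $B_1(u_v,w_{v'})=\gamma\langle v,v'\rangle$
for some $\gamma$. By Schur's lemma for $G$ we have
$\Psi'^{-1}\Psi=\gamma'J$ with $|\gamma'|^2=\pl_\sigma(\nu)$. Unitarity of
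$\Psi'$ gives $\langle\Psi'\phi',w_{v'}\rangle=\langle\phi'(e),v'\rangle$ for
smooth $\phi'$. Now take $\phi$ supported near the base point of $G/MA\bN$, so
that the integral $J\phi(e)$ converges. Using \eqref{eq:inv} and the
$N$-invariance of $w_{v'}$,
\[
 \gamma'\langle J\phi(e),v'\rangle=\langle\Psi\phi,w_{v'}\rangle
 =\int_NB_1(R(n)u_{\phi(n)},w_{v'})\,dn=\gamma\langle J\phi(e),v'\rangle .
\]
Hence $\gamma=\gamma'$.
\end{proof}

\subsection{Band structure}

\begin{thm}\label{thm:bands}
Let $\la$ be regular and $\nu=\Im\la$. Then $\cR_j(\la)$ and $\cR_j'(\la)$
vanish unless $\la=-\rho-\beta+i\nu$ with $\beta\in\mathbb N_0\Sigma^+$ and
$\cH_j\simeq I(\sigma,\nu)$ for some $\sigma$. In that case the maps
\begin{equation}\label{eq:verma}
 \U(\n)_\beta\otimes V_\sigma\to\cR_j(\la),\ \ D\otimes v\mapsto Du_v,\qquad
 \U(\bn)_{-\beta}\otimes V_\sigma\to\cR'_j(\la),\ \ D\otimes v\mapsto Dw_v
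\end{equation}
are $M$-isomorphisms. Consequently $\fa$ acts on $\Res(\la)$ without Jordan
blocks, $\Res(\la)$ and $\Res^*(\la)$ are in duality, and
\begin{equation}\label{eq:mult}
 m(\la)=\sum_{\sigma\in\widehat M}m_\Gamma(\sigma,\nu)\,
 \dim\big(S(\n)_\beta\otimes V_\sigma\big)^M<\infty .
\end{equation}
\end{thm}

\begin{proof}
Let $0\ne u\in\cR_j(\la)$. Choose $\beta$ with $\U(\bn)_{-\beta}u\ne0$ and
$\beta(H_0)$ maximal. The elements of $\U(\bn)_{-\beta}u$ are $\bn$-invariant
and have exponent $\la+\beta$. Lemma~\ref{lem:char} gives $\Re\la=-\rho-\beta$,
so $\beta$ does not depend on $u$. Lemma~\ref{lem:first} gives
$\cH_j\simeq I(\sigma,\nu)$. Thus $u\mapsto(D\mapsto Du)$ is an injection
\begin{equation}\label{eq:inj}
 \cR_j(\la)\hookrightarrow
 \operatorname{Hom}\big(\U(\bn)_{-\beta},\{u_v:v\in V_\sigma\}\big).
\end{equation}

Suppose now that $\cH_j\simeq I(\sigma,\nu)$. The generalized Verma module
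$\U(\g)\otimes_{\U(\fl+\bn)}\{u_v\}\simeq\U(\n)\otimes V_\sigma$ has the
infinitesimal character of $\cH_j$ and maps to $\cH_j^{-\infty}$. The kernel is
a submodule, graded by the weights $\beta'$ of $\U(\n)$. If it were nonzero, a
homogeneous element with $\beta'(H_0)$ minimal would be $\bn$-invariant with
exponent $-\rho-\beta'+i\nu$. Lemma~\ref{lem:char} would give $\beta'=0$,
contradicting the injectivity of $v\mapsto u_v$. So the first map in
\eqref{eq:verma} is injective, and it is onto by counting dimensions in
\eqref{eq:inj}. The second map is treated in the same way. In particular $\fa$
acts on both spaces by scalars.

If $0\ne u\in\cR_j(\la)$, pick $D\in\U(\bn)_{-\beta}$ with $Du=u_v\neq0$, and
let $D^*$ be its formal adjoint. Then $D^*w_v\in\cR'_j(\la)$ and
$B_1(u,D^*w_v)=\gamma|v|^2\ne0$. So $B_1$ is a perfect pairing of $\cR_j(\la)$
with $\cR'_j(\la)$. Being $M$-invariant, it is perfect on the $M$-invariant
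vectors as well. Finally, $S(\n)_\beta\simeq\U(\n)_\beta$ contains finitely
many $M$-types, so $\cR_j(\la)^M\ne0$ for only finitely many $j$. We conclude
with Lemma~\ref{lem:alg} and \eqref{eq:orth}.
\end{proof}

Let $\T_{\la,j}$ be the density defined like $\T_\la$, but from dual bases of
$\cR_j(\la)^M$ and $\cR'_j(\la)^M$. By \eqref{eq:orth},
\begin{equation}\label{eq:convex}
 \T_\la=\sum_j\frac{\dim\cR_j(\la)^M}{m(\la)}\,\T_{\la,j}.
\end{equation}

\section{A rescaled pairing formula}\label{sec:pairing}

We fix $\sigma$. Let $\nu\in\fa^*$, $\kappa=\kappa(\nu)$ and $b=b(\nu)$, and
consider a summand $\cH_j\simeq I(\sigma,\nu')$ with $\nu'$ regular and
$|\nu'-\nu|\le1$. Let $u_v,w_v,\gamma$ be given by Lemma~\ref{lem:first} for
this summand and the parameter $\nu'$. No constant below depends on $\nu$,
$\nu'$ or $j$.

\subsection{A contraction of $G$}
Let $\Delta:\g\to\g$ be the identity on $\fl$ and multiplication by
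$\delta_\alpha=(1+|\langle\nu,\alpha\rangle|)^{-1/2}$ on each $\g_\alpha$. It
commutes with $MA$, and it has determinant $b^{-1/2}$ on $\n$ and on $\bn$. For
regular $\nu$ put
\[
 q(Z,Y)=\sum_{\alpha\in\Sigma^+}\operatorname{sgn}\langle\nu,\alpha\rangle\,
 \mathcal K(Z_\alpha,Y_{-\alpha}),\qquad Z\in\n,\ Y\in\bn .
\]
This pairing is nondegenerate and $MA$-invariant, and it depends only on the
chamber of $\nu$.

\begin{lem}\label{lem:box}
There is $\eps_0>0$ such that for all $\nu$ and all $X_1,X_2\in\g$ of norm less
than $\eps_0$,
\[
 e^{\Delta X_1}e^{\Delta X_2}=e^{\Delta Z'}e^{W}e^{\Delta Y'},\qquad
 Z'\in\n,\ W\in\fl,\ Y'\in\bn .
\]
Here $Z'$, $W$, $Y'$ and $t:=\nu(X_1+X_2-W)$ are smooth functions of
$(X_1,X_2)$, bounded in every $C^k$ uniformly in $\nu$. If $\kappa\geq1$ and
$(X_1,X_2)=(-Y,Z)\in\bn\times\n$, then $W=O(\kappa^{-1/2})$ and
$t=-q(Z,Y)+O(\kappa^{-1/2})$ in every $C^k$.
\end{lem}

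\begin{proof}
Pull back the bracket of $\g\oplus\R$, the Lie algebra of $G\times\R$, by the
linear isomorphism $(X,t)\mapsto(\Delta X,t+\nu(X))$. The result is
\[
 [(X,t),(X',t')]_\nu=
 \big(\Delta^{-1}[\Delta X,\Delta X'],\,-\nu([\Delta X,\Delta X'])\big).
\]
Brackets with $\fl$ are unchanged. For roots $\alpha,\alpha',\alpha+\alpha'$,
the bracket on $\g_\alpha\times\g_{\alpha'}$ is multiplied by
\[
 \delta_\alpha\delta_{\alpha'}/\delta_{\alpha+\alpha'}
 \le(\delta_\alpha^2+\delta_{\alpha'}^2)^{1/2},
\]
where we used the triangle inequality for $\langle\nu,\alpha+\alpha'\rangle$.
On $\g_\alpha\times\g_{-\alpha}$ the new bracket equals
$\delta_\alpha^2\big([X,X'],-\langle\nu,\alpha\rangle\mathcal K(X,X')\big)$.
So the structure constants are uniformly bounded. They lie within
$O(\kappa^{-1/2})$ of those of a limit algebra, in which
$\n\oplus\bn\oplus\R$ is the Heisenberg algebra with $[Z,Y]=-q(Z,Y)$.

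The Campbell--Hausdorff series converges on a ball depending only on a bound
for the structure constants, and it is analytic jointly in its arguments and in
these constants. By the inverse function theorem with parameters, the same
holds for the coordinates $(Z',W,Y',t)$ defined in the local group by
\[
 \exp(X_1,0)\exp(X_2,0)=\exp(Z',0)\exp(W,0)\exp(Y',0)\exp(0,t).
\]
In $G\times\R$ this identity is the stated factorization together with the
formula for $t$. In the limit algebra, $(X_1,X_2)=(-Y,Z)$ gives $W=0$ and
$t=-q(Z,Y)$. The last assertion follows by Lipschitz dependence on the
structure constants.
\end{proof}

With the notation of the lemma, the equivariance of $u_v$ under $MA\bN$ gives
\begin{equation}\label{eq:move}
 e^{i\nu(X_1+X_2)}R(e^{\Delta X_1}e^{\Delta X_2})u_v=R(e^{\Delta Z'})u_{Ev},
 \qquad E=e^{it+(\rho+i\nu-i\nu')(W)}\sigma(e^{W_\fm}).
\end{equation}
The matrix functions $E$ and $E^{-1}$ are uniformly bounded in every $C^k$. We
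shrink $\eps_0$ so that all translations below lie in the neighbourhood of $e$
on which $B_f$ is smooth.

\subsection{The pairing at the Planck scale}
For $f\in C^\infty(\X)$ and $(Z,Y)$ in
$\Omega_{\eps_0}$, where $\Omega_\eps=\{(Z,Y)\in\n\times\bn:|Z|,|Y|<\eps\}$,
define $F_f(Z,Y)\in\operatorname{End}V_\sigma$ by
\[
 \langle F_f(Z,Y)v,v'\rangle
 =\gamma^{-1}B_f\big(R(e^{\Delta Z})u_v,R(e^{\Delta Y})w_{v'}\big).
\]
The value $\PS(f):=F_f(0,0)$ is a matrix valued Patterson--Sullivan
distribution, with $\PS(1)=\Id$. It is $A$-invariant by \eqref{eq:inv}. If $f$
is $M$-invariant, Schur's lemma gives $\PS(f)=p_j(f)\Id$ with a scalar
$p_j(f)$.

\begin{thm}\label{thm:pairing}
For each $k$ there are $\ell$ and $C$ such that, for large $\kappa$ and all
$f\in C^\infty(\X)$,
\[
 \|\PS(f)\|\le C\|f\|_{C^\ell},\qquad
 \big\|F_f-e^{-iq}\PS(f)\big\|_{C^k(\Omega_{\eps_0/4})}
 \le C\kappa^{-1/2}\|f\|_{C^\ell}.
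\]
\end{thm}

\begin{proof}
For smooth $V_\sigma$-valued $\chi,\chi'$ supported in the $\eps_0$-balls of
$\n$ and $\bn$, put
\begin{equation}\label{eq:Phi}
 \Phi\chi=b^{-1/4}\int_\n R(e^{\Delta Z})u_{\chi(Z)}\,dZ,\qquad
 \Phi'\chi'=b^{-1/4}\int_{\bn}R(e^{\Delta Y})w_{\chi'(Y)}\,dY .
\end{equation}
By Lemma~\ref{lem:first} and a change of variables, $\Phi$ and $\Phi'$ are
$L^2$-isometries into $\cH_j$; this holds for every $\nu$. Furthermore
\begin{equation}\label{eq:kernel}
 \iint\langle F_f(Z,Y)\chi(Z),\chi'(Y)\rangle\,dZ\,dY
 =\gamma^{-1}b^{1/2}\,\langle f\,\Phi\chi,\Phi'\chi'\rangle_{L^2(\X)} .
\end{equation}
For large $\kappa$ we have $|\gamma|^{-1}b^{1/2}\le C$ by (P2). So the left
side of \eqref{eq:kernel} is at most $C\|f\|_\infty\|\chi\|_2\|\chi'\|_2$ in
modulus.

Apply \eqref{eq:move} with $(X_1,X_2)=(-Y,Z)$, and put
$g=g(Z,Y)=e^{\Delta Y}e^{\Delta Z'}$. Then $R(e^{\Delta Z})u_v=R(g)u_{Ev}$.
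Also $R(e^{\Delta Y})w_{v'}=R(g)w_{v'}$, since $w_{v'}$ is $N$-invariant. Hence
\eqref{eq:inv} and Lemma~\ref{lem:box} give
\begin{equation}\label{eq:factor}
 F_f=\Theta_f\,E,\qquad \Theta_f:=\PS(R(g^{-1})f),\qquad
 E=e^{-iq}\Id+O(\kappa^{-1/2})\ \text{ in every }C^k .
\end{equation}

We first bound $\Theta_f$ in a negative norm. Let
$h\in C_c^\infty(\Omega_{\eps_0/2})$ and $k_0=2\dim N+1$. Expand $hE^{-1}$ in a
Fourier series on a cube containing $\Omega_{\eps_0}$, and multiply by fixed
cutoffs in $Z$ and in $Y$. The sum of the norms of the coefficients is at most
$C\|h\|_{C^{k_0}}$, and each term is a function of $Z$ times a function of $Y$.
Applying the bound for \eqref{eq:kernel} to each term yields
\begin{equation}\label{eq:neg}
 \Big\|\iint h\,\Theta_f\,dZ\,dY\Big\|\le C\|f\|_\infty\|h\|_{C^{k_0}} .
\end{equation}

Next we differentiate. For a coordinate derivative $\partial$ one has
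$\partial\Theta_f=-\sum_lc_l\,\Theta_{X_lf}$, where $(X_l)$ is a basis of $\g$
and $(\partial g)g^{-1}=\sum_lc_lX_l$. The functions $\Delta Y$ and $\Delta Z'$
are $O(\kappa^{-1/2})$ in every $C^k$, and hence so are the $c_l$. By
induction, for each multi-index $I\neq0$, the derivative $\partial^I\Theta_f$
is a finite sum of terms $c\,\Theta_{Df}$. Here $D$ is a monomial of degree at
most $|I|$ in the $X_l$, and $c=O(\kappa^{-1/2})$ in every $C^k$. Applying
\eqref{eq:neg} to $ch$ and $Df$, we obtain
\[
 \Big\|\iint h\,\partial^I\Theta_f\,dZ\,dY\Big\|
 \le C_I\,\kappa^{-1/2}\|f\|_{C^{|I|}}\|h\|_{C^{k_0}},\qquad I\ne0 .
\]
The order $k_0$ does not depend on $I$. So all derivatives of $\Theta_f$ are
bounded in one fixed negative Sobolev space. Sobolev embedding now gives, for
$\ell$ large in terms of $k$,
\[
 \|\Theta_f\|_{C^0(\Omega_{\eps_0/4})}\le C\|f\|_{C^\ell},\qquad
 \|\nabla\Theta_f\|_{C^k(\Omega_{\eps_0/4})}\le C\kappa^{-1/2}\|f\|_{C^\ell}.
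\]
Since $\Theta_f(0,0)=\PS(f)$, the theorem follows from \eqref{eq:factor}.
\end{proof}

\subsection{Reduction to the first band}

\begin{cor}\label{cor:reduce}
Fix $\beta$ with $(S(\n)_\beta\otimes V_\sigma)^M\ne0$, and let
$\la=-\rho-\beta+i\nu'$. There are $\ell$ and $C$ such that, for large $\kappa$
and all $f\in C^\infty(\M)$,
\[
 |\T_{\la,j}(f)-p_j(f)|\le C\kappa^{-1/2}\|f\|_{C^\ell}.
\]
\end{cor}

\begin{proof}
Regard $P\in S(\n)_\beta$ as a differential operator with constant
coefficients on $\n$. Then $P(\partial_Z)R(e^{\Delta Z})u_v|_{Z=0}=Du_v$, where
$D$ is the symmetrization of $\Delta P$. By Theorem~\ref{thm:bands}, this
identifies $(S(\n)_\beta\otimes V_\sigma)^M$ with $\cR_j(\la)^M$. In the same
way $(S(\bn)_{-\beta}\otimes V_\sigma)^M$ is identified with $\cR'_j(\la)^M$.
Under these identifications $\gamma^{-1}B_f$ becomes the restriction of the
form
\[
 (P\otimes v,\,Q\otimes v')\longmapsto
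 \big\langle P(\partial_Z)\overline Q(\partial_Y)F_f(0,0)\,v,v'\big\rangle .
\]
Let $G_f$ be its matrix in fixed bases, so that $\T_{\la,j}(f)$ is the
normalized trace of $G_1^{-1}G_f$. Let $G_\infty$ be the matrix obtained with
$e^{-iq}\Id$ in place of $F_f$. It is invertible, because $q$ is nondegenerate
and $MA$-invariant, and it takes only finitely many values as $\nu$ varies.
Theorem~\ref{thm:pairing} gives
\[
 G_1=G_\infty+O(\kappa^{-1/2}),\qquad
 G_f=p_j(f)G_\infty+O(\kappa^{-1/2}\|f\|_{C^\ell}),\qquad
 |p_j(f)|\le C\|f\|_{C^\ell}.
\]
Hence $G_1^{-1}G_f=p_j(f)\Id+O(\kappa^{-1/2}\|f\|_{C^\ell})$.
\end{proof}

\begin{rem}\label{rem:surfaces}
The corollary has no exceptional set. For $G=\mathrm{PSL}_2(\R)$ the group $M$
is trivial, and we get $\|\T_{\la-k\alpha_0}-\T_\la\|_{-s}=O(|\la|^{-1/2})$ for
every resonance $\la$ on the first line, with $s$ and the constant depending on
$k$. By \cite{GHW,AZ}, $\T_\la$ is asymptotic to the mean of the Wigner
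distributions over any orthonormal basis of the corresponding eigenspace. On a
compact arithmetic congruence surface we may take a Hecke basis.
Lindenstrauss' theorem \cite{Li} then shows that the full sequence of densities
tends to $\mu$ on every line.
\end{rem}

\section{Equidistribution for Ruelle resonant states}

\subsection{Localized vectors}
Fix $\sigma$, and let $\mathcal J(\nu)$ be the set of pairs $(j,\nu')$ as in
Section~\ref{sec:pairing}. By (P1), each $j$ occurs in at most $|\mathcal W|$
pairs. We abbreviate a pair by $j$.

\begin{prop}\label{prop:bessel}
For every $\nu\in\fa^*$ there are $\varphi_j\in\cH_j$, $j\in\mathcal J(\nu)$,
such that
\begin{equation}\label{eq:bessel}
 \tfrac12\le\|\varphi_j\|_{L^2}\le1,\qquad
 \sum_{j\in\mathcal J(\nu)}|\varphi_j(x)|^2\le Cb(\nu)\quad\text{for all }x\in\X .
\end{equation}
In particular $\#\mathcal J(\nu)\le Cb(\nu)$. For large $\kappa$ and all
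$f\in C^\infty(\M)$ they satisfy
\begin{equation}\label{eq:dom}
 |p_j(f)|\le C\|f\varphi_j\|_{L^2}+C\kappa^{-1/2}\|f\|_{C^\ell}.
\end{equation}
\end{prop}

\begin{proof}
Fix $\eps_1\le\eps_0/8$ so small that $|q|\le1$ on $\Omega_{2\eps_1}$. Fix a
unit vector $v\in V_\sigma$, and smooth $\theta,\theta'\ge0$ of $L^2$-norm one
supported in the $\eps_1$-balls of $\n$ and $\bn$. Let $\vartheta$ be a smooth
probability density on the $\eps$-ball of $\g$, where $\eps$ is a small
constant chosen below. With $\Phi$ as in \eqref{eq:Phi}, put
\[
 e_j=\Phi(\theta v)\in\cH_j,\qquad
 \varphi_j=\int_\g\vartheta(X)e^{i\nu(X)}R(e^{\Delta X})e_j\,dX .
\]
Then $\|e_j\|=1$ and $\|\varphi_j\|\le1$. We can write
$\varphi_j(x)=\int_G\mathsf k(g)e_j(xg)\,dg$ with a kernel $\mathsf k$ that
does not depend on $j$. Since $\det\Delta=b^{-1}$, we have
$\|\mathsf k\|_{L^2(G)}^2\le C_\eps b$. For small $\eps$ the map $g\mapsto xg$
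is injective on the support of $\mathsf k$, for every $x\in\X$. The $e_j$ form
at most $|\mathcal W|$ orthonormal families, so Bessel's inequality gives the
second bound in \eqref{eq:bessel}.

Now apply \eqref{eq:move} with $(X_1,X_2)=(X,Z)$, $Z\in\n$. At $X=0$ one has
$Z'=Z$ and $E=\Id$. So for $|X|\le\eps$ the map $Z\mapsto Z'$ is
$O(\eps)$-close to the identity in $C^2$, and $E=\Id+O(\eps)$. Changing
variables from $Z$ to $Z'$, we find $\varphi_j=\Phi\chi_j$, where $\chi_j$ is
supported in the $2\eps_1$-ball and $\|\chi_j-\theta v\|_\infty\le C\eps$. For
small $\eps$ this gives $\|\varphi_j\|\ge\frac12$. As $|q|\le1$, it also gives,
for regular $\nu$,
\[
 \Big|\iint e^{-iq(Z,Y)}\langle\chi_j(Z),\theta'(Y)v\rangle\,dZ\,dY\Big|
 \ge\cos(1)\int\theta\int\theta'-C\eps\ge c>0 .
\]
Finally, insert Theorem~\ref{thm:pairing} in \eqref{eq:kernel} with
$\chi=\chi_j$ and $\chi'=\theta'v$. The right side of \eqref{eq:kernel} is at
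most $C\|f\varphi_j\|_{L^2}$ in modulus, and \eqref{eq:dom} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:windows}}
By Theorem~\ref{thm:bands}, only finitely many pairs $(\beta,\sigma)$
contribute to the strip $|\Re\la|\le L$. For each of them the contributing
blocks are indexed by $\mathcal J(\nu)$, and they all have dimension
$\dim(S(\n)_\beta\otimes V_\sigma)^M$. The counting bound therefore follows
from Proposition~\ref{prop:bessel}. The summands in \eqref{eq:var} and
\eqref{eq:exp} are convex functions of $\T_\la$. By \eqref{eq:convex} it is
enough to fix $(\beta,\sigma)$ and to bound the corresponding sums of the
$\T_{\la,j}$ over $j\in\mathcal J(\nu)$.

Choose $\ell$ large enough for Corollary~\ref{cor:reduce},
Proposition~\ref{prop:bessel} and Lemma~\ref{lem:averages}. Let
$f\in C^\infty(\M)$ be real with $\|f\|_{C^\ell}\le1$, and put
$D_j=|\T_{\la,j}(f)-\mu(f)|^2$. Let $f_T$ be either of the two averages of
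$f-\mu(f)$ along $A$ defined in Lemma~\ref{lem:averages}. It is $M$-invariant,
and $\|f_T\|_{C^\ell}\le Ce^{C_1T}$ for a constant $C_1$. We take
$T=\lfloor(4C_1)^{-1}\log\kappa\rfloor$. Since $\T_{\la,j}(1)=1$ and $p_j$ is
$A$-invariant, Corollary~\ref{cor:reduce} gives
$\T_{\la,j}(f)-\mu(f)=p_j(f_T)+O(\kappa^{-1/2})$. By \eqref{eq:dom},
\begin{equation}\label{eq:Dj}
 D_j\le C\int_\X f_T^2\,|\varphi_j|^2\,d\mu+C\kappa^{-1/2}.
\end{equation}

Use first the average over a ball in $\fa$. Summing \eqref{eq:Dj} by means of
\eqref{eq:bessel} and Lemma~\ref{lem:averages}(i), we obtain
\begin{equation}\label{eq:f1}
 \sum_jD_j\le Cb\,\big(\|f_T\|_{L^2}^2+\kappa^{-1/2}\big)
 \le Cb\,(\log\kappa)^{-r}.
\end{equation}
Use next the average along $H_0$. Apply Jensen's inequality to the probability
density $|\varphi_j|^2/\|\varphi_j\|^2$, which lies between $|\varphi_j|^2$ and
$4|\varphi_j|^2$. If $c$ is small enough compared with the constant $c_0$ of
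Lemma~\ref{lem:averages}(ii), then \eqref{eq:Dj} and \eqref{eq:bessel} give
\begin{equation}\label{eq:f2}
 \sum_je^{cD_j\log\kappa}
 \le C\sum_j\int_\X e^{c_0Tf_T^2}|\varphi_j|^2\,d\mu
 \le Cb\int_\X e^{c_0Tf_T^2}\,d\mu\le Cb .
\end{equation}

It remains to pass to the Sobolev norm. Let $(\psi_k)$ be a real orthonormal
eigenbasis of a Laplacian on $\M$, with eigenvalues $\tau_k$, and let
$f_k=\psi_k/\|\psi_k\|_{C^\ell}$. For any distribution $\T$,
\[
 \|\T\|_{-s}^2=\sum_k\varpi_k|\T(f_k)|^2,\qquad
 \varpi_k=(1+\tau_k)^{-s}\|\psi_k\|_{C^\ell}^2 .
\]
By Weyl's law and Sobolev embedding, $\varpi=\sum_k\varpi_k$ is finite for
large $s$. Summing \eqref{eq:f1} for $f=f_k$ with the weights $\varpi_k$ proves
\eqref{eq:var}. Jensen's inequality for the weights $\varpi_k/\varpi$ and
\eqref{eq:f2} prove \eqref{eq:exp}, with $c/\varpi$ in place of $c$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
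Cover the ball $|\nu|\le R$ by $O(R^r)$ unit balls centred at points of a fixed
lattice. At these centres $b(\nu)\le CR^{d-r}$, and
\begin{equation}\label{eq:walls}
 \sum_\nu(1+\kappa(\nu))^{-t}\le CR^{r-t}\qquad(0\le t\le\tfrac12).
\end{equation}
Theorem~\ref{thm:windows} thus bounds the total count by $CR^d$. For the lower
bound we quote \cite[Theorem~1.1]{HWW}, which rests on \cite{DKV}. Applied to
the regular part of the unit ball, it gives at least $cR^d$ regular resonances
with $\Re\la=-\rho$ and $|\Im\la|\le R$, for large $R$.

We may assume $c\le\frac12$ in \eqref{eq:exp}. The window at $\nu$ contains at
most $Cb(\nu)(1+\kappa(\nu))^{-c\eta^2}$ resonances with
$\|\T_\la-\mu\|_{-s}>\eta$. This follows from \eqref{eq:exp} if
$\kappa(\nu)\ge\kappa_0$, and from the counting bound otherwise. Summing with
\eqref{eq:walls} gives the first assertion.

The windows with $\kappa(\nu)\le R^{1/2}$ contain $O(R^{d-1/2})$ resonances. In
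the other windows $|\la|\geq cR^{1/2}$, and by \eqref{eq:var} the sum of
$m(\la)\|\T_\la-\mu\|^2_{-s}$ over all of them is $O(R^d(\log R)^{-r})$.
Chebyshev's inequality gives the second assertion.

Finally let $r=1$ and $\beta=k\alpha_0$. Since $S(\n)_\beta\ne0$, there is
$\sigma$ with $(S(\n)_\beta\otimes V_\sigma)^M\ne0$. The Weyl law of Miatello
and Vargas \cite{MV} gives $\sum_{0<|\nu|\le R}m_\Gamma(\sigma,\nu)\asymp R^d$
for every fixed $\sigma$. By \eqref{eq:mult}, the line $\Re\la=-\rho-\beta$
therefore carries $\asymp R^d$ resonances with $0<|\Im\la|\le R$. So the bounds
above yield both assertions on that line. \qed

\appendix
\section{Ergodic averages}

Since $\Gamma$ is irreducible, $L^2(\X)$ has a strong spectral gap (see
\cite{KS}), and the action of $A$ is exponentially mixing \cite[\S2.4]{KM}.
That is, there are $\ell,c,C>0$ such that, whenever $\mu(f_1)=0$,
\begin{equation}\label{eq:mix}
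 |\langle R(e^H)f_1,f_2\rangle|\le Ce^{-c|H|}\|f_1\|_{C^\ell}\|f_2\|_{C^\ell},
 \qquad H\in\fa .
\end{equation}
Bounds of the following type are familiar; for martingale methods for diagonal
flows see \cite{LB}. We give a proof in the form needed above.

\begin{lem}\label{lem:averages}
There are $\ell,c_0,C>0$ such that the following holds for all integers $T\ge1$
and all real $f\in C^\infty(\X)$ with $\mu(f)=0$ and $\|f\|_{C^\ell}\le2$.
\begin{itemize}
\item[(i)] If $f_T$ is the mean of $R(e^H)f$ over the ball $|H|\le T$ in $\fa$,
then $\|f_T\|_{L^2}^2\le CT^{-r}$.
\item[(ii)] If $f_T$ is the mean of $R(e^{tH_0})f$ over $0\le t\le T$, then
$\int_\X e^{c_0Tf_T^2}d\mu\le C$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows by expanding the square and using \eqref{eq:mix}. For (ii),
put $a_t=e^{tH_0}$ and $F=\int_0^1R(a_t)f\,dt$, so that
$Tf_T(x)=\sum_{k=0}^{T-1}F(xa_k)$.

We recall Margulis' thickening argument \cite[\S2.4]{KM}. Let $\psi$ be a
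smooth probability density supported in a fixed compact subset of $\bN$.
Thicken it by a bump function of width $\tau$ in $MAN$. The conjugation
$p\mapsto a_{-t}pa_t$ does not expand $MAN$ for $t\ge0$, so this changes the
integral below by $O(\tau)$. The thickened integral is
$O(\tau^{-C}e^{-ct}\|\psi\|_{C^\ell})$ by \eqref{eq:mix}. Taking $\tau$ to be a
small power of $e^{-t}$, we obtain, uniformly in $y\in\X$,
\begin{equation}\label{eq:horo}
 \Big|\int_{\bN}\psi(\bar n)F(y\bar na_t)\,d\bar n\Big|
 \le Ce^{-c't}\|\psi\|_{C^\ell},\qquad t\ge0 .
\end{equation}

Let $\xi_0,\dots,\xi_{T-1}\in\bN$ be independent random variables with one such
density $\psi$. Put $\zeta_i=a_i\xi_ia_{-i}$ and
$\Xi=\zeta_0\cdots\zeta_{T-1}$. Fix $x\in\X$, and let
$S=\sum_{k=0}^{T-1}F(x\Xi a_k)$. Denote by $\mathbb E_i$ the conditional
expectation given $\xi_0,\dots,\xi_{i-1}$. For $0\le i<T$ we have
\[
 x\Xi a_k=y_i\,\xi_i\,\xi_i'\,a_{k-i},\qquad
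 y_i=x\zeta_0\cdots\zeta_{i-1}a_i,\qquad
 \xi_i'=\prod_{l>i}a_{l-i}\xi_la_{i-l}.
\]
The variable $\xi_i'$ is independent of $\xi_0,\dots,\xi_i$. It stays in a
fixed compact subset of $\bN$, because its factors tend to $e$ geometrically.

If $k\ge i$, integrate first over $\xi_i$ and apply \eqref{eq:horo} to a
translate of $\psi$. This gives $|\mathbb E_iF(x\Xi a_k)|\le Ce^{-c'(k-i)}$. If
$k<i$, the point $x\Xi a_k$ lies within distance $Ce^{-c'(i-k)}$ of
$y_ia_{k-i}$ (after decreasing $c'$ if necessary), and the latter point depends
only on $\xi_0,\dots,\xi_{i-1}$. In both cases
\[
 |(\mathbb E_{i+1}-\mathbb E_i)F(x\Xi a_k)|\le Ce^{-c'|k-i|}.
\]
Summing over $k$ gives $|\mathbb E_{i+1}S-\mathbb E_iS|\le C$, and the case
$i=0$ also gives $|\mathbb ES|\le C$. By Azuma's inequality,
$\mathbb P(|S|>C+z)\le2e^{-z^2/(2C^2T)}$ for $z>0$. Hence
$\mathbb E\,e^{c_0S^2/T}\le C$ for small $c_0$, uniformly in $x$. Now
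$S=Tf_T(x\Xi)$, and $\mu$ is invariant under right translation by $\Xi$.
Integrating over $x$ proves (ii).
\end{proof}

\end{document}
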